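\documentclass[a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm,hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\newcommand{\Ca}{\mathcal{C}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\E}{\mathbb{E}}

\begin{document}
\title[The Calabi flow on surfaces with conical singularities]{Long time existence and convergence of the Calabi flow on surfaces with conical singularities}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{53E40; 35K59; 35K90; 35R01}
\keywords{Calabi flow, conical singularities, maximal regularity, extremal metrics.}

\begin{abstract}
We study the angle-preserving Calabi flow on closed Riemann surfaces with conical singularities. For any genus and any cone angles, we prove that the flow exists for all times and is instantaneously smooth away from the tips. Either it converges to a metric of constant curvature or its area concentrates at finitely many points, and Troyanov's condition excludes the second case. If all angles are less than $2\pi$, we determine the limit in every case. When there is no metric of constant curvature, all cone points but one collide and the flow converges to an explicit extremal metric. We also compute the infimum of the Calabi energy for these angles.
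\end{abstract}
\maketitle

\section{Introduction}

Let $\Sigma$ be a closed connected Riemann surface with distinct points $p_1,\dots,p_N$, $N\ge1$, let $\Sigma^\circ$ be their complement, and let $0<\beta_1\le\dots\le\beta_N$. We fix a smooth conformal metric $g_0$ on $\Sigma^\circ$ of area $2\pi$ which, in a holomorphic coordinate centered at $p_j$, is the flat cone
$$
g_0=|z|^{2\beta_j-2}|dz|^2=dx^2+\beta_j^2x^2d\theta^2,\qquad x=|z|^{\beta_j}/\beta_j,
$$
of angle $2\pi\beta_j$. Its Laplacian, curvature and measure are denoted by $\Delta$, $K_0$ and $\mu_0$. The corresponding objects for $g=e^{2u}g_0$ are $\Delta_g=e^{-2u}\Delta$, $K=e^{-2u}(K_0-\Delta u)$ and $\mu=e^{2u}\mu_0$. By the Gauss-Bonnet formula, the mean value of $K_0$ is
$$
\chi=\chi(\Sigma)+\sum_{j=1}^N(\beta_j-1).
$$

Our subject is the quasilinear fourth order problem
\begin{equation}\label{CF}
\partial_tu=\Delta_gK,\quad t>0,\qquad u(0)=u_0.
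\end{equation}
This is the {\em Calabi flow}, known in general relativity as the Robinson-Trautman equation. On smooth closed surfaces it exists for all times and converges to constant curvature, by a theorem of Chru\'sciel \cite{Chr}; see also \cite{Ch2} and \cite{St}. We ask whether the flow exists for all times in the presence of cone points, and what it converges to, given that a conic surface may have no metric of constant curvature.

We work in the Mellin-Sobolev spaces used by Lopes and Roidos \cite{LR} for the Cahn-Hilliard equation. Fix
\begin{equation}\label{gamma}
-1<\gamma<\min\{0,-1+1/\beta_N\}
\end{equation}
and set
$$
X_0=\mathcal H_2^{0,\gamma},\qquad X_1=\mathcal H_2^{2,\gamma+2}\oplus\mathbb R_\omega,\qquad X_2=\{f\in X_1\,|\,\Delta f\in X_1\},
$$
where $\mathbb R_\omega$ is spanned by one cut-off function for each tip, see Section \ref{sec3}. The initial data are taken from
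$$
\M=\Big\{u\in X_1\,\Big|\,\int e^{2u}d\mu_0=2\pi\Big\}.
$$
This set contains every bounded $u$ for which $g$ has area $2\pi$ and finite {\em Calabi energy}
$$
\Ca(u)=\int(K-\chi)^2d\mu .
$$
Put $b(p_j)=\min\{1,\beta_j\}$, and $b(p)=1$ for $p\in\Sigma^\circ$.

\begin{theorem}\label{T1}
Let the cone angles be arbitrary. For every $u_0\in\M$ the problem \eqref{CF} has a unique solution $u:[0,\infty)\to\M$ such that
$$
u\in W^{1,2}(0,T;X_0)\cap L^2(0,T;X_2)\quad\text{for all }T>0.
$$
It satisfies
\begin{equation}\label{reg}
u\in C([0,\infty);X_1),\qquad u,K\in C^\infty((0,\infty);X_2)\cap C^\infty((0,\infty)\times\Sigma^\circ).
\end{equation}
As $t\to\infty$, exactly one of the following happens.\\
{\em (a)} $u(t)$ converges in $X_2$ and in $C^\infty_{loc}(\Sigma^\circ)$, and the limit metric has constant curvature $\chi$.\\
{\em (b)} The Dirichlet integral of $u(t)$ tends to infinity, and every weak limit point of $\mu(t)$ is supported on a finite set $S$ with $2\sum_{p\in S}b(p)\le\chi$.\\
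In particular, {\em (a)} holds for all $u_0$ under Troyanov's condition $\chi<2\min\{1,\beta_1\}$.
\end{theorem}

Now let $\beta_N<1$ and put $\delta=\chi-2\beta_1$. If $\delta\ge0$, then $\Sigma$ is the Riemann sphere, and we place $p_1$ at $z=\infty$. In this case let
$$
\alpha=\chi-\beta_1=1-\sum_{j\ge2}(1-\beta_j)\in[\beta_1,1],\qquad \Theta(\tau)=2\tau(1-\tau)\big(\alpha(1-\tau)+\beta_1\tau\big),
$$
and define
\begin{equation}\label{football}
g_*=\frac{d\tau^2}{\Theta}+\Theta\,d\theta^2=\Theta\frac{|dz|^2}{|z|^2},\qquad \log|z|=\int_{1/2}^\tau\frac{dr}{\Theta(r)},\quad 0<\tau<1 .
\end{equation}
This is the extremal {\em football} metric, cf.\ \cite{Ch1}. It has area $2\pi$, angles $2\pi\alpha$ at $0$ and $2\pi\beta_1$ at $\infty$, and curvature $K_*=\chi+3\delta(1-2\tau)$.

Let $g_S$ be the round metric and $d$ the chordal distance. If $u\in\M$ and $\Phi$ is a complex affine automorphism of $\mathbb C$, then
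$$
\Phi^*g=\rho\,g_S,\qquad \rho=e^{2v}\prod_{j=1}^Nd(\cdot,z_j)^{2\beta_j-2},\qquad z_j=\Phi^{-1}(p_j),
$$
with $v$ continuous on the sphere. The metric $g_*$ has the same form, with $z_j=0$ for $j\ge2$ and functions $\rho_*,v_*$. Denoting the curvature of $\Phi^*g$ again by $K$, we write $\Phi^*g\to g_*$ if
\begin{equation}\label{conv}
\sum_{j\ge2}|z_j|+\|v-v_*\|_{L^\infty}+\|K\sqrt\rho-K_*\sqrt{\rho_*}\|_{L^2(g_S)}\to0 .
\end{equation}

\begin{theorem}\label{T2}
Let $\beta_N<1$ and $u_0\in\M$. Then $\Ca(u(t))$ is non-increasing for $t>0$ and
\begin{equation}\label{inf}
\lim_{t\to\infty}\Ca(u(t))=\inf_{\M}\Ca=6\pi\max\{\delta,0\}^2 .
\end{equation}
{\em (i)} If $\delta<0$, or if $\delta=0$ and $N=2$, then {\em (a)} holds and the convergence in $X_1$ is exponential.\\
{\em (ii)} If $\delta\ge0$, then there are affine maps $\Phi_t$ such that $\Phi_t^*g(t)\to g_*$ as $t\to\infty$. In particular, $(\Sigma,g(t))$ converges to the football \eqref{football} in the Gromov-Hausdorff sense.
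\end{theorem}

The cases in (i) are exactly those in which a metric of constant curvature exists, see \cite{Tr} and \cite{LT}. When some angle exceeds $2\pi$ and (b) occurs, we do not identify a rescaled limit.

{\em Behavior at the tips}. By \eqref{reg}, for $t>0$ each of $u$, $K$ and their time derivatives equals a constant plus $O(x^{\gamma+1})$ near $p_j$. So the angles are preserved and the curvature is continuous on $\Sigma$. The spaces $X_j$ grow when $\gamma$ decreases, so by uniqueness the solution does not depend on $\gamma$.

{\em Related work}. The closest result is due to Berman, Darvas and Lu \cite{BDL}. Following Streets, they construct a weak Calabi flow of finite energy potentials, twisted by a positive current, which includes cone angles less than $2\pi$. They show that it either converges in the $d_1$-distance to a minimizer of the K-energy or diverges. This is a weak form of Donaldson's conjectural alternative \cite[Conjecture 1.1]{BDL}. Their results do not give regularity of the flow or a geometric limit in the divergent case, and the convexity on which they rest excludes larger angles. Pook \cite{Po} studied the classical flow on surfaces with a smooth twisting form. Sz\'ekelyhidi \cite{Sz} found the limit of symmetric Calabi flows on an unstable ruled surface, and Xia \cite{Xia} expressed the infimum of the Calabi energy of finite energy potentials through geodesic rays. In high dimensions the smooth flow can become singular in finite time \cite{OA}. For the Ricci flow on conic surfaces, long time existence was proved in \cite{MRS} and \cite{Yin}, and the limits for angles less than $2\pi$ were found in \cite{MRS} and \cite{PSSW}. To our knowledge, neither global regularity nor the unstable limit was known for the conical Calabi flow.

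The proof starts from the fact that \eqref{CF} can be written as
\begin{equation}\label{CH}
\partial_te^{2u}=2\Delta K,\qquad e^{2u}K=K_0-\Delta u .
\end{equation}
This is a system of Cahn-Hilliard type for the area density, with the curvature as chemical potential. We can therefore follow the scheme of \cite{LR}: take a Laplacian whose domain is a Banach algebra, bound the gradient by the energy, interpolate so that the estimate of a higher norm becomes linear, and apply Gr\"onwall's inequality. Two obstacles are new. The energy need not be bounded below, which we repair by adding to it the squared $H^{-1}$-norm of the density. Also, the Calabi energy, whose monotonicity is central in the smooth theory, can increase when an angle exceeds $2\pi$ (Remark \ref{large}). The interpolation step makes this monotonicity unnecessary. For Theorem \ref{T2} we add the length contraction of Calabi and Chen \cite{CC} and an identity for the Calabi energy. That identity comes from the level set method of Chen and Li \cite{CLi2}, and our use of its isoperimetric remainder follows Fang and Lai \cite{FL1}, \cite{FL2}, who treated constant and pointwise pinched curvature.

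\subsection*{Notation}
Functions are real valued, and spaces are complexified when resolvents occur. Integrals are over $\Sigma$ unless indicated otherwise. We put $\kappa=K-\chi$ and write $\bar f$ for the $\mu_0$-mean of $f$. The $L^2$-norm of the gradient, which is conformally invariant, is $\|\nabla f\|$. The spaces $L^q$ and $H^1$ refer to $g_0$, and $H^{-1}$ is the dual of $H^1$.

\section{Maximal $L^2$-regularity for quasilinear parabolic problems}

\subsection{Existence and uniqueness}
In this section $X_2\hookrightarrow X_0$ is any densely injected couple of Hilbert spaces and $X_1=(X_0,X_2)_{1/2,2}$. For a bounded interval $I=(t_0,t_1)$ let
$$
\E(I)=W^{1,2}(I;X_0)\cap L^2(I;X_2)\hookrightarrow C(\bar I;X_1).
$$
Suppose that $-A$, with domain $X_2$, generates an analytic semigroup on $X_0$. By de Simon's theorem \cite{dS}, the problem $v'+Av=f$, $v(t_0)=v_0$ has a unique solution in $\E(I)$, and
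\begin{equation}\label{MR}
\|v\|_{\E(I)}+\|v\|_{C(\bar I;X_1)}\le C\big(\|f\|_{L^2(I;X_0)}+\|v_0\|_{X_1}\big).
\end{equation}
Here $C$ depends only on $A$ and on an upper bound for $|I|$.

\begin{theorem}[{Cl\'ement and Li \cite{CL}; \cite[Theorem 5.1.1]{PS}}]\label{CLi}
Let $A:X_1\to\mathcal L(X_2,X_0)$ and $F:X_1\to X_0$ be smooth, and let each $-A(v)$ generate an analytic semigroup. Then for every $u_0\in X_1$ the problem
$$
u'+A(u)u=F(u),\qquad u(0)=u_0
$$
has a unique maximal solution on an interval $[0,T_{\max})$, with $u\in\E(0,T)$ for all $T<T_{\max}$.
\end{theorem}

\subsection{Smoothing}
The next lemma uses Angenent's parameter trick, cf.\ \cite[Section 5.2]{PS}.

\begin{lemma}\label{smooth}
In Theorem \ref{CLi}, the set $\{(t,u_0)\,|\,0<t<T_{\max}(u_0)\}$ is open, and on it the map $(t,u_0)\mapsto u(t)\in X_1$ is smooth. If $u_0\in X_2$, then $\|u(t_k)\|_{X_2}$ is bounded along some sequence $t_k\downarrow0$.
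\end{lemma}

\begin{proof}
Let $0<T<T_{\max}$. The map
$$
(\lambda,v_0,v)\mapsto\big(v'+\lambda A(v)v-\lambda F(v),\,v(0)-v_0\big)
$$
is smooth from $\mathbb R\times X_1\times\E(0,T)$ to $L^2(0,T;X_0)\times X_1$. Its $v$-derivative at $(1,u_0,u)$ is $h\mapsto(h'+A(u)h+Bh,h(0))$, where $Bh=(A'(u)h)u-F'(u)h$. The function $t\mapsto A(u(t))$ is continuous and $B\in L^2(0,T;\mathcal L(X_1,X_0))$. Hence $[0,T]$ splits into finitely many intervals on which this problem is a small perturbation of an autonomous one. By \eqref{MR} and a Neumann series, the derivative is invertible. The implicit function theorem gives a zero $v$ depending smoothly on $(\lambda,v_0)$, and $v(T)$ is the value at time $\lambda T$ of the solution starting from $v_0$. This proves the first claim.

If $u_0\in X_2$, then $h=u-u_0$ solves
$$
h'+A(u_0)h=(A(u_0)-A(u))h+F(u)-A(u)u_0,\qquad h(0)=0.
$$
For small $t$ the first term on the right is absorbed in \eqref{MR}, and the others are bounded in $X_0$. So $\int_0^t\|h\|_{X_2}^2\le Ct$, which gives the second claim.
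\end{proof}

\section{Surfaces with conical singularities}\label{sec3}

\subsection{Mellin-Sobolev spaces and the Laplacian}
The coordinates $(-\log x,\theta)$ identify a punctured neighborhood of $p_j$ with a half cylinder $Z$. The space $\mathcal H_2^{k,\nu}$ consists of the $f\in H^k_{loc}(\Sigma^\circ)$ with $x^{1-\nu}f\in H^k(Z)$ at each tip. Put $\sigma=\gamma+1\in(0,1)$. Near a tip, $f\in X_0$ then means $x^{2-\sigma}f\in L^2(Z)$, and $f\in X_1$ means $f=c+x^\sigma h$ with $c\in\mathbb R$ and $h\in H^2(Z)$.

The cross sections are circles of length $2\pi\beta_j$, so their greatest non-zero eigenvalue is $-\beta_N^{-2}$. Thus \eqref{gamma} implies the weight condition of \cite{LR}, and we may use the following result.

\begin{theorem}[{\cite[Remark 3.5, Proposition 3.6 and Lemma 4.1]{LR}}]\label{lap}
The space $X_1$ is a Banach algebra up to an equivalent norm. For each $\theta_0<\pi$ and $|\arg\lambda|\le\theta_0$, including $\lambda=0$, the operator $1+\lambda-\Delta:X_1\to X_0$ is invertible and
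$$
(1+|\lambda|)\|(1+\lambda-\Delta)^{-1}\|_{\mathcal L(X_0)}\le C_{\theta_0}.
$$
Moreover, $(X_0,X_2)_{1/2,2}=X_1$.
\end{theorem}

The map $(x,\theta)\mapsto xe^{i\theta}$ is bi-Lipschitz from a cone onto a disc. Hence $(\Sigma,g_0)$ is covered by finitely many bi-Lipschitz images of squares, and the Poincar\'e, Sobolev and Trudinger inequalities hold in $H^1$. We shall use the auxiliary norm
$$
[f]=\|f\|_{L^\infty}+\big\||\nabla f|^2\big\|_{X_0}^{1/2}.
$$

\begin{lemma}\label{basic}
{\em (i)} $L^2\hookrightarrow X_0\hookrightarrow L^1$, and $X_1$ embeds compactly in $C(\Sigma)\cap H^1$. For $a,f\in X_1$ and $\varepsilon>0$,
\begin{equation}\label{comm}
[f]\le\varepsilon\|f\|_{X_1}+C_\varepsilon\|f\|_{X_0},\qquad\|\Delta(af)-a\Delta f\|_{X_0}\le C\|a\|_{X_1}[f].
\end{equation}
{\em (ii)} If $f\in X_1$ and $h\in H^1\cap L^\infty$, then $\int h\Delta f\,d\mu_0=-\int\langle\nabla h,\nabla f\rangle d\mu_0$.\\
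{\em (iii)} The kernel of $\Delta:X_1\to X_0$ consists of the constants, and its range of the functions of mean zero. Also, $\|f-\bar f\|_{L^\infty}\le C\|\Delta f\|_{L^{3/2}}$ for $f\in X_1$.\\
{\em (iv)} $X_1$ is the space of all bounded $f$ on $\Sigma^\circ$ with $\Delta f\in X_0$.
\end{lemma}

\begin{proof}
(i) The first two embeddings follow from $0<\sigma<1$ and the Cauchy-Schwarz inequality. For $f=x^\sigma h$ we have $|\nabla f|\le Cx^{\sigma-1}(|h|+|\nabla_Zh|)$. Since $H^2(Z)\hookrightarrow L^\infty(Z)\cap W^{1,4}(Z)$, the region $x<r$ contributes at most $Cr^{\sigma/2}\|h\|_{H^2(Z)}$ to $[f]+\|\nabla f\|$. Together with Rellich's theorem on $x\ge r$, this shows that bounded subsets of $X_1$ are precompact for the norm $[f]+\|\nabla f\|$. Ehrling's lemma gives the first inequality in \eqref{comm}. The second follows from $\Delta(af)-a\Delta f=f\Delta a+2\langle\nabla a,\nabla f\rangle$.

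(ii) Insert a cut-off $\eta_r=\eta(x/r)$ that vanishes for $x<r$ and equals $1$ for $x>2r$. The norms $\|\nabla\eta_r\|$ are bounded, so the error is at most $C\|h\|_{L^\infty}\|\nabla f\|_{L^2(x<2r)}\to0$.

(iii) By (i) and Theorem \ref{lap}, $\Delta$ is Fredholm of index zero. Its kernel and range are then determined by (ii). In the bi-Lipschitz charts, (ii) is a uniformly elliptic equation in divergence form, and the last claim is Stampacchia's $L^\infty$-estimate.

(iv) Given such an $f$, choose $f_1\in X_1$ with $\Delta(f-f_1)$ constant. Then $f-f_1$ is bounded and either subharmonic or superharmonic on $\Sigma^\circ$. It extends as such to $\Sigma$, so it is constant.
\end{proof}

In particular $\int\kappa\,d\mu=0$ for $u\in\M$. The next result is obtained by freezing coefficients, as in \cite{RS}.

\begin{proposition}\label{gen}
For $v\in X_1$ the operator $A(v)=(e^{-2v}\Delta)^2$ has domain $X_2$, and $-A(v)$ generates an analytic semigroup on $X_0$.
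\end{proposition}

\begin{proof}
Let $a=e^{-2v}$. Since $a^{\pm1}\in X_1$, the domain is $X_2$. Take a finite smooth partition of unity $\{\eta_i\}$, constant near the tips, and values $a_i$ of $a$ with $|a-a_i|\le\varepsilon$ on the support of $\eta_i$. For $|\arg\lambda|\le3\pi/4$ and $|\lambda|$ large, Theorem \ref{lap} and \eqref{comm} give
\begin{align*}
|\lambda|\|\eta_if\|_{X_0}+\|\eta_if\|_{X_1}&\le C\|(\lambda-a_i\Delta)(\eta_if)\|_{X_0}\\
&\le C\|(\lambda-a\Delta)f\|_{X_0}+C\varepsilon\|\eta_if\|_{X_1}+C_\varepsilon[f],
\end{align*}
with $C$ independent of $\varepsilon$. Fix $\varepsilon$ small, sum over $i$, and absorb $[f]$ by \eqref{comm}. For large $|\lambda|$ we obtain
$$
|\lambda|\|f\|_{X_0}+\|f\|_{X_1}\le C\|(\lambda-a\Delta)f\|_{X_0}.
$$
As $\lambda-a\Delta$ is Fredholm of index zero, it is invertible. The factorization $\lambda+A(v)=(i\sqrt\lambda-a\Delta)(-i\sqrt\lambda-a\Delta)$ now yields $\|(\lambda+A(v))^{-1}\|_{\mathcal L(X_0)}\le C/|\lambda|$ on a right half plane.
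\end{proof}

\subsection{Conformal metrics with bounded Dirichlet integral}
The second inequality below plays the role that the moment inequality has in \cite{LR}. It is important that no pointwise bound on $u$ is needed.

\begin{lemma}[Interpolation inequality]\label{GN}
Let $u\in\M$ and $\|\nabla u\|\le R$. Then $|\bar u|\le C_R$ and $\|e^{u}\|_{L^q}\le C_{R,q}$ for $q<\infty$. For $f\in H^1$ with $\int f\,d\mu=0$,
\begin{equation}\label{GNi}
\int f^2d\mu\le C_R\|\nabla f\|^2,\qquad\int f^4d\mu\le C_R\|\nabla f\|^2\int f^2d\mu .
\end{equation}
\end{lemma}

\begin{proof}
All constants may depend on $R$. Trudinger's inequality bounds $\int e^{q|u-\bar u|}d\mu_0$, so the area normalization bounds $\bar u$. The bound for $e^u$ follows. The H\"older and Sobolev inequalities give $\int f^2d\mu\le\int(f-\bar f)^2d\mu\le C\|\nabla f\|^2$.

Let $Q$ be a dyadic square in one of the charts, and let $u_Q$, $f_Q$ be Lebesgue means. The Dirichlet integral is scale invariant, so the mean of $e^{4|u-u_Q|}$ over $Q$ is at most $C$. Therefore $\mu(Q)$ is comparable to $|Q|e^{2u_Q}$, and $\mu(Q')\ge c\mu(Q)$ for each dyadic child $Q'$ of $Q$. Moreover,
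$$
\int_Q|f-f_Q|^4d\mu\le C|Q|e^{2u_Q}\Big(\frac1{|Q|}\int_Q|f-f_Q|^8\Big)^{1/2}\le C\mu(Q)\Big(\int_Q|\nabla f|^2\Big)^2 .
$$
On the left we may replace $f_Q$ by the $\mu$-mean of $f$ over $Q$, at the cost of a factor $16$. Hence
$$
\int_Qf^4d\mu\le C\mu(Q)\Big(\int_Q|\nabla f|^2\Big)^2+\frac C{\mu(Q)}\Big(\int_Qf^2d\mu\Big)^2 .
$$
For $f\neq0$ let $m=\|\nabla f\|^{-2}\int f^2d\mu\le C$, and divide each chart into the maximal dyadic squares with $\mu(Q)\le m$. These satisfy $\mu(Q)\ge cm$: either the parent of $Q$ has measure greater than $m$, or $Q$ is a whole chart and $\mu(Q)\ge c$. Summation gives
$$
\int f^4d\mu\le Cm\|\nabla f\|^4+Cm^{-1}\Big(\int f^2d\mu\Big)^2,
$$
which is the claim.
\end{proof}

\begin{lemma}\label{ell}
If $u\in\M$ and $\|\nabla u\|+\Ca(u)\le R$, then $\|u\|_{X_1}\le C_R$. If $u_k\in\M$ converge uniformly and $\Ca(u_k)\to0$, then they converge in $X_1$, and the limit has curvature $\chi$.
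\end{lemma}

\begin{proof}
We have $\Delta u=K_0-\chi e^{2u}-(\kappa e^u)e^u$ and $\|\kappa e^u\|_{L^2}^2=\Ca(u)$. As $e^u$ is bounded in $L^6$, $\Delta u$ is bounded in $L^{3/2}$. By Lemma \ref{basic} (iii), $u$ is bounded in $L^\infty$. Then $(1-\Delta)u$ is bounded in $L^2\hookrightarrow X_0$. For the second claim, the same formula shows that $(1-\Delta)u_k$ converges in $L^2$ and identifies the limit.
\end{proof}

\section{The Calabi flow on conic surfaces}

\subsection{Short time solution and smoothness}

\subsubsection*{Proof of Theorem \ref{T1}, first part (short time existence and regularity).}
The flow has the form $u'+A(u)u=F(u)$ with $F(u)=e^{-2u}\Delta(e^{-2u}K_0)$. Since $X_1$ is a Banach algebra and $K_0\in C_c^\infty(\Sigma^\circ)$, the maps $A$ and $F$ are smooth. By Proposition \ref{gen} and Theorem \ref{CLi} there is a unique maximal solution. It stays in $\M$ by \eqref{CH} and Lemma \ref{basic} (ii).

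By Lemma \ref{smooth}, for $t>0$ the function $u$ is smooth in $(t,u_0)$ with values in $X_1$, so $K$ is smooth with values in $X_0$. The identity
$$
K=(1-\Delta)^{-1}(K-e^{2u}\partial_tu)
$$
holds for almost all $t$, and hence for all $t>0$. Using it twice, we see that $K$ is smooth with values in $X_2$. The same then holds for $u$, by the second equation in \eqref{CH}. Finally, if $u$ and $K$ are smooth in $(t,u_0)$ with values in $H^k_{loc}(\Sigma^\circ)$, $k\ge2$, then \eqref{CH} and interior elliptic regularity give the same with $k+2$. This proves \eqref{reg} up to $T_{\max}$. It also shows that, for $t>0$,
\begin{equation}\label{dep}
u_0\mapsto u(t)\quad\text{is continuous from $X_1$ to }X_2\cap C^\infty_{loc}(\Sigma^\circ)
\end{equation}
wherever it is defined.\hfill$\square$

\begin{proposition}\label{cont}
If $T_{\max}<\infty$, then $\|u(t)\|_{X_1}$ is unbounded on $[0,T_{\max})$.
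\end{proposition}

\begin{proof}
Suppose that it is bounded and put $T=T_{\max}$. Then $K$ is bounded in $L^1$, so by \eqref{CH} $e^{2u(t)}$ has a distributional limit on $\Sigma^\circ$ as $t\to T$. By compactness, $u(t)$ converges uniformly to some $u_T\in X_1$. It follows from \eqref{comm} that $\|A(v)f-e^{-4v}\Delta^2f\|_{X_0}\le C[\Delta f]$ for $v$ in a bounded subset of $X_1$. Therefore
$$
\|u'+A(u_T)u\|_{X_0}\le\big(C\|u-u_T\|_{L^\infty}+\varepsilon\big)\|u\|_{X_2}+C_\varepsilon .
$$
Apply \eqref{MR} to $A(u_T)$ on $(t_0,t_1)$, with $\varepsilon$ small and $t_0$ close to $T$. The first term on the right is absorbed, so $\|u\|_{\E(t_0,t_1)}$ stays bounded as $t_1\to T$. Thus $u\in\E(0,T)$, and Theorem \ref{CLi} continues the solution beyond $T$, a contradiction.
\end{proof}

\subsection{Long time solution}
There are three steps.
\begin{enumerate}
\item A corrected energy bounds $u$ in $H^1$ on bounded time intervals.
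\item The interpolation inequality and Gr\"onwall's inequality then bound the Calabi energy.
\item Together these bound $u$ in $X_1$, and Proposition \ref{cont} applies.
\end{enumerate}
From now on, integrations by parts are justified by \eqref{reg} and Lemma \ref{basic} (ii).

\subsubsection{A priori estimate in $H^1$}
The Liouville energy
$$
E(u)=\frac12\|\nabla u\|^2+\int K_0u\,d\mu_0
$$
has first variation $E'(u)h=\int hK\,d\mu$. By \eqref{CH} and Poincar\'e's inequality,
\begin{equation}\label{energy}
\frac{dE}{dt}=-\|\nabla K\|^2,\qquad E(u)\ge\frac12\|\nabla u\|^2-C\|\nabla u\|+2\pi\chi\bar u .
\end{equation}
Jensen's inequality gives $\bar u\le0$ on $\M$.

\begin{proposition}[Gradient estimate]\label{grad}
If $\|\nabla u(s)\|\le R$, then $\|\nabla u(t)\|\le C_{R,T}$ for all $t\in[s,s+T]$ with $t<T_{\max}$.
\end{proposition}

\begin{proof}
Let $\varphi\in X_1$ solve $2\Delta\varphi=e^{2u}-1$ and put $J=\|\nabla\varphi\|^2$. By \eqref{CH}, $\partial_t\nabla\varphi=\nabla K$, so $J'\le2\sqrt J\|\nabla K\|$. Since $2ue^{2u}\ge e^{2u}-1$,
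$$
0\le\int ue^{2u}d\mu_0=2\pi\bar u-2\int\langle\nabla u,\nabla\varphi\rangle d\mu_0,\qquad\text{so}\quad\pi|\bar u|\le\sqrt J\,\|\nabla u\| .
$$
Let $\Lambda=8\chi^2+1$. By \eqref{energy} there is a constant $C_0$ such that
$$
H:=E+\Lambda J+C_0\ge\tfrac14\|\nabla u\|^2+J,
$$
and
$$
H'\le-\|\nabla K\|^2+2\Lambda\sqrt J\|\nabla K\|\le\Lambda^2J\le\Lambda^2H .
$$
Hence $H(t)\le e^{\Lambda^2T}H(s)$, and $H(s)\le C_R$ by Lemma \ref{GN}.
\end{proof}

\subsubsection{A priori estimate of the Calabi energy}
We abbreviate $E(u(t))$ and $\Ca(u(t))$ to $E(t)$ and $\Ca(t)$.

\begin{proposition}\label{cal}
If $s>0$ and $\|\nabla u\|\le R$ on $[s,t]$, then
$$
1+\Ca(t)\le(1+\Ca(s))\,e^{C_R(E(s)-E(t))} .
$$
\end{proposition}

\begin{proof}
Let $w=\partial_tu=\Delta_gK$. Then $\partial_tK=-2Kw-\Delta_gw$ and $\partial_t\mu=2w\mu$. Since $\Ca=\int K^2d\mu-2\pi\chi^2$,
\begin{equation}\label{dCa}
\Ca'=-2\int(w^2+K^2w)\,d\mu=-2\int(w^2+\kappa^2w)\,d\mu+4\chi\|\nabla K\|^2 .
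\end{equation}
Young's inequality and \eqref{GNi} give
$$
\Ca'\le\frac12\int\kappa^4d\mu+4\chi\|\nabla K\|^2\le C_R(1+\Ca)\|\nabla K\|^2 .
$$
Now integrate, using \eqref{energy}.
\end{proof}

\subsubsection*{Proof of Theorem \ref{T1}, second part (long time existence).}
Suppose that $T_{\max}<\infty$. By Proposition \ref{grad} and Lemma \ref{GN}, $\|\nabla u\|$ and $E$ are bounded. By Proposition \ref{cal}, $\Ca$ is bounded on $[T_{\max}/2,T_{\max})$. Then $u$ is bounded in $X_1$ by Lemma \ref{ell}, contrary to Proposition \ref{cont}.\hfill$\square$

\subsection{Convergence or concentration}
We use the \L ojasiewicz-Simon inequality in the following form, see \cite{Chi} and \cite{FM}. Let $G$ be a real analytic function on a Hilbert space, and let $u_*$ be a critical point at which the Hessian is Fredholm. Then there is a $\vartheta\in(0,1/2]$ such that $|G(u)-G(u_*)|^{1-\vartheta}\le C\|G'(u)\|$ near $u_*$. One can take $\vartheta=1/2$ if the kernel of the Hessian is the tangent space at $u_*$ of a smooth manifold of critical points.

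We apply this on $H^1$ to
$$
G(u)=E(u)-\pi\chi\log\Big(\frac1{2\pi}\int e^{2u}d\mu_0\Big).
$$
This function is analytic by Trudinger's inequality and is invariant under the addition of constants. Along the flow, $G=E$ and $G'(u)h=\int\kappa h\,d\mu$. If $u_*\in\M$ has constant curvature, it is a critical point with Hessian
\begin{equation}\label{hess}
G''(u_*)(h,h)=\|\nabla h\|^2-2\chi\int\Big(h-\frac1{2\pi}\int h\,d\mu_*\Big)^2d\mu_* ,
\end{equation}
a compact perturbation of the scalar product. So, by \eqref{GNi}, there is an $r>0$ such that every solution satisfies
\begin{equation}\label{LS}
|E(t)-E(u_*)|^{1-\vartheta}\le C\|\nabla K(t)\|\quad\text{whenever }t>0,\ \|u(t)-u_*\|_{H^1}<r .
\end{equation}

\begin{lemma}\label{trap}
Let $u_*\in\M$ have constant curvature. There is an $\varepsilon>0$ such that {\em (a)} holds for every solution with $E(t)\ge E(u_*)$ for all $t$ and $\|u(t_0)-u_*\|_{H^1}+\Ca(t_0)<\varepsilon$ for some $t_0>0$. If $\vartheta=1/2$, the convergence in $X_1$ is exponential.
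\end{lemma}

\begin{proof}
Put $\xi=E-E(u_*)$. If $\xi$ vanishes at some time, the solution is stationary from then on, so assume $\xi>0$. Let $[t_0,t_1)$ be the maximal interval on which $\|u-u_*\|_{H^1}<r$. There, \eqref{energy} and \eqref{LS} give $-(\xi^\vartheta)'\ge c\|\nabla K\|$. By \eqref{CH},
\begin{equation}\label{length}
\|e^{2u(t)}-e^{2u(s)}\|_{H^{-1}}\le C\big(\xi(s)^\vartheta-\xi(t)^\vartheta\big),\qquad t_0\le s\le t<t_1 .
\end{equation}
By Proposition \ref{cal} and Lemma \ref{ell}, $u_*$ and these $u(t)$ lie in a closed ball of $X_1$ that is independent of $\varepsilon\le1$. This ball is compact in $C(\Sigma)\cap H^1$. With that topology, the continuous injection $u\mapsto e^{2u}\in H^{-1}$ is a homeomorphism of the ball onto its image. Thus, for small $\varepsilon$, \eqref{length} forces $\|u(t)-u_*\|_{H^1}\le r/2$, and so $t_1=\infty$. For the same reason $u(t)$ converges uniformly to some $u_\infty$.

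By \eqref{GNi} and \eqref{energy}, for large $t$ there is an $s\in[t-1,t]$ with $\Ca(s)\le C(E(t-1)-E(t))$. Proposition \ref{cal} then gives
$$
\Ca(t)\le C(E(t-1)-E(t))\to0 .
$$
By Lemma \ref{ell}, $u(t)\to u_\infty$ in $X_1$, and $u_\infty$ has constant curvature. Applying \eqref{dep} to the time one map, which fixes $u_\infty$, we obtain (a).

If $\vartheta=1/2$, then $\xi'\le-c\xi$. Hence $\Ca(t)$ and $\|e^{2u}-e^{2u_\infty}\|_{H^{-1}}$ decay exponentially. Interpolating with the $H^1$-bound, the same holds for $\|e^{2u}-e^{2u_\infty}\|_{L^2}$, and thus for $\|u-u_\infty\|_{L^2}$. Since $\Delta(u_\infty-u)=\kappa e^{2u}+\chi(e^{2u}-e^{2u_\infty})$, it holds for $\|u-u_\infty\|_{X_1}$ as well.
\end{proof}

\subsubsection*{Proof of Theorem \ref{T1}, third part (the alternative).}
Suppose first that $\|\nabla u(t_k)\|$ is bounded for some $t_k\to\infty$. Then $E$ is bounded below along the flow, so there are $s_k\in[t_k,t_k+1]$ with $\|\nabla K(s_k)\|\to0$. By Proposition \ref{grad}, $\|\nabla u(s_k)\|$ is bounded, and $\Ca(s_k)\to0$ by \eqref{GNi}. By Lemma \ref{ell}, a subsequence of $u(s_k)$ converges in $X_1$ to some $u_*$ of constant curvature. As $E(t)$ decreases to $E(u_*)$, Lemma \ref{trap} gives (a).

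Otherwise $\|\nabla u(t)\|\to\infty$. Put $L=-\bar u$. From \eqref{energy} and $E\le E(u_0)$ we get $\chi>0$, $L\to\infty$ and
\begin{equation}\label{upper}
\limsup_{t\to\infty}L^{-1}\|\nabla u\|^2\le4\pi\chi .
\end{equation}
We localize Moser's inequality, as in \cite{CLi1}. Let $\mu(t_k)\to\nu$ weakly and $p\in\operatorname{supp}\nu$. On a small coordinate disc $U$ centered at $p$ one has, see \cite{Tr} and \cite{AS},
$$
\int_Ue^{2f}d\mu_0\le C\exp\Big(\frac{\|\nabla f\|^2}{4\pi b(p)}\Big),\qquad f\in H^1_0(U).
$$
At time $t_k$ take $f=\eta\,(u-\bar u-\varepsilon L)_+$, where $0<\varepsilon<1$ and $0\le\eta\le1$ is a cut-off in $U$ equal to $1$ near $p$. Where $\eta=1$ we have $e^{2f}\ge e^{2(1-\varepsilon)L}e^{2u}$, and the $\mu(t_k)$-measure of this set is bounded below. Hence
$$
\|\nabla f\|^2\ge8\pi b(p)(1-\varepsilon)L-C .
$$
On the other hand, $(u-\bar u-\varepsilon L)_+\le(u-\bar u)^2/(\varepsilon L)$ is bounded in $L^2$, by Sobolev's inequality and \eqref{upper}. So $\|\nabla f\|\le\|\nabla u\|_{L^2(U)}+C_\varepsilon$. Since $\varepsilon$ is arbitrary,
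$$
\liminf_{k\to\infty}L^{-1}\|\nabla u(t_k)\|_{L^2(U)}^2\ge8\pi b(p).
$$
Summing over disjoint discs and comparing with \eqref{upper} gives (b).\hfill$\square$

\section{Cone angles less than $2\pi$}

Throughout this section $\beta_N<1$, except in Remark \ref{large}.

\subsection{The limit of the Calabi energy}

\begin{lemma}[Bochner's inequality]\label{boch}
Let $u\in\M$ and $f\in X_1$ be smooth on $\Sigma^\circ$, with $K$ and $\Delta f$ bounded. Then
$$
Q(f):=\int\big((\Delta_gf)^2-2K|\nabla f|_g^2\big)d\mu\ge0 .
$$
If $Q(f)=0$, the $g$-gradient of $f$ extends to a holomorphic vector field on $\Sigma$ that vanishes at every $p_j$.
\end{lemma}

\begin{proof}
Near $p_j$ the Euclidean Laplacian of $f$ is $O(|z|^{2\beta_j-2})$. By $L^q$-theory, $f$ is H\"older continuous in $z$ with any exponent $a<\min\{1,2\beta_j\}$. The interior gradient estimate on discs of radius $|z|/2$ gives $|\nabla f|_g\le C|z|^{a-\beta_j}$. Since $\beta_j<1$, we can take $a>\beta_j$. So $|\nabla f|_g\to0$ at the tips.

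Let $T$ be the trace-free Hessian of $f$, so that $\operatorname{div}T=\frac12\nabla\Delta_gf+K\nabla f$, all with respect to $g$. For the cut-offs $\eta=\eta_r$ in the proof of Lemma \ref{basic},
\begin{align*}
2\int\eta^2|T|^2d\mu&=\int\eta^2\big((\Delta_gf)^2-2K|\nabla f|^2\big)d\mu\\
&\quad+\int\eta\big(2\Delta_gf\,\langle\nabla\eta,\nabla f\rangle-4T(\nabla\eta,\nabla f)\big)d\mu .
\end{align*}
Since $\int|\nabla\eta_r|^2|\nabla f|^2d\mu\to0$, we obtain $Q(f)=2\int|T|^2d\mu$. If $T=0$, the gradient is a conformal, hence holomorphic, field on $\Sigma^\circ$, and it tends to zero at the tips.
\end{proof}

\begin{proposition}\label{limit}
The function $\Ca(t)$ is non-increasing for $t>0$. Its limit is the same for all $u_0\in\M$ and is at most $\inf_{\M\cap X_2}\Ca$.
\end{proposition}

\begin{proof}
By \eqref{dCa}, $\Ca'=-2Q(K)\le0$. We next adapt the contraction argument of \cite{CC}. Join two initial data by a smooth path in $\M$, for instance a segment corrected by constants, and let $u(s,t)$, $0\le s\le1$, be the solutions. For $t\ge1$ we can choose potentials $\varphi(s,t)\in X_1$, smooth in $(s,t)$, with $2\Delta\varphi=e^{2u}-1$ and $\partial_t\varphi=\kappa$. Then $\psi=\partial_s\varphi$ satisfies $\Delta_g\psi=\partial_su\in X_2$ and $\partial_t\psi=\partial_sK=-2K\Delta_g\psi-\Delta_g^2\psi$. Hence
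$$
\partial_t\int\psi^2d\mu=\int\big(2\psi\,\partial_t\psi+2K\Delta_g(\psi^2)\big)d\mu=-2Q(\psi)\le0 .
$$
The K-energy
$$
M=\frac12\int ue^{2u}d\mu_0-\int(K_0-\chi)\varphi\,d\mu_0-\chi\|\nabla\varphi\|^2
$$
has variation $-\int\dot\varphi\,\kappa\,d\mu$, as one checks from $e^{2u}\dot u=\Delta\dot\varphi$. So $\partial_tM=-\Ca$, while $|\partial_sM|^2\le\Ca\int\psi^2d\mu$ is bounded for $t\ge1$. Consequently $\int_1^T\big(\Ca(u(1,t))-\Ca(u(0,t))\big)dt$ is bounded in $T$, and the two limits agree.

Finally, let $u_0\in\M\cap X_2$. By Lemma \ref{smooth}, $K(t_k)$ is bounded in $X_1$ for some $t_k\downarrow0$. It converges to $K(0)$ in $X_0$, hence uniformly. Thus $\Ca(t_k)\to\Ca(u_0)$, and the common limit is at most $\Ca(u_0)$.
\end{proof}

\begin{remark}\label{large}
{\em Monotonicity fails for large angles. On the football $dr^2+\beta^2\sin^2r\,d\theta^2$ with $\beta>1$, the function $f=\sin^{1/\beta}r\cos\theta$ satisfies $-\Delta_gf=\lambda f$ with $\lambda=\beta^{-1}(1+\beta^{-1})<2$. Perturb the conformal factor by $\varepsilon f$, keeping the area fixed. By smooth dependence on the data, the Calabi energy at time $t>0$ is $c\varepsilon^2e^{2\lambda(2-\lambda)t}+O(\varepsilon^3)$ with $c>0$. For small $\varepsilon$ it is larger at $t=2$ than at $t=1$.}
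\end{remark}

\subsection{An identity for the Calabi energy}
Let $\delta\ge0$ and let $u\in\M$ have finite Calabi energy. Write $g$, or an affine pull-back of it, as $e^{2\phi}|dz|^2$. Then $\phi\to+\infty$ at $z_2,\dots,z_N$, $\phi=-(1+\beta_1)\log|z|+O(1)$ at infinity, and on $\mathbb C$
\begin{equation}\label{liou}
-\Delta_{\mathbb C}\phi=\omega:=K\mu+2\pi\sum_{j\ge2}(1-\beta_j)\boldsymbol\delta_{z_j},
\end{equation}
where $\boldsymbol\delta_{z_j}$ is the Dirac mass. Assume for now that
\begin{equation}\label{nondeg}
\nabla\phi\ne0\quad\text{almost everywhere.}
\end{equation}
Let $\Omega_s=\{\phi>s\}$, let $P(s)$ be its Euclidean perimeter, and put
$$
V(s)=\frac{|\Omega_s|}\pi,\qquad\tau(s)=\frac{\mu(\Omega_s)}{2\pi},\qquad m(s)=\frac{\omega(\Omega_s)}{2\pi},\qquad y(s)=e^{2s}V(s).
$$
By \eqref{nondeg} and the coarea formula, $V$ and $\tau$ are locally absolutely continuous and $2\tau'=e^{2s}V'$. Testing \eqref{liou} with $\phi^{s,s'}=\min\{(\phi-s)_+,s'-s\}$, which has compact support and is constant near $z_2,\dots,z_N$, gives
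\begin{equation}\label{trunc}
\|\nabla\phi^{s,s'}\|^2=2\pi\int_s^{s'}m(r)\,dr .
\end{equation}
So, for almost every $s$, the integrals of $|\nabla\phi|$ and $|\nabla\phi|^{-1}$ over the reduced boundary of $\Omega_s$ are $2\pi m$ and $-\pi V'$. By the Cauchy-Schwarz and isoperimetric inequalities,
\begin{equation}\label{defect}
D:=-V'm-2V\ge\frac{P^2-4\pi|\Omega_s|}{2\pi^2}\ge0 .
\end{equation}
The function $\tau$ is a decreasing homeomorphism of $(-\infty,\sup\phi)$ onto $(0,1)$, so we may also regard $s,V,m,y$ as functions of $\tau$. Moreover, $f=\tau\circ\phi$ pushes $\mu/2\pi$ forward to Lebesgue measure on $[0,1]$.

\begin{lemma}\label{ident}
Under \eqref{nondeg}, and with $\mathcal D=\int_{\mathbb R}e^{2s}D\,ds\ge0$, we have
$$
\Ca(u)=6\pi(\delta+\mathcal D)^2+\int\big(\kappa-3(\delta+\mathcal D)(1-2f)\big)^2d\mu .
$$
\end{lemma}

\begin{proof}
We have $y'=2(1-m)\tau'-e^{2s}D$. Also $y\le2\tau\to0$ as $s\to\infty$, while $V\le Ce^{-2s/(1+\beta_1)}$ gives $y\to0$ as $s\to-\infty$. Hence
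\begin{equation}\label{yeq}
y=2\int_0^\tau(1-m)\,d\tau+\int_s^\infty e^{2r}D\,dr,\qquad m=1-\alpha+\frac1{2\pi}\int_{\{f<\tau\}}K\,d\mu .
\end{equation}
Letting $s\to-\infty$, we find $\int(1-f)K\,d\mu=\pi(2\alpha+\mathcal D)$. Since $2\alpha-\chi=\delta$ and $\int\kappa\,d\mu=0$, this says
$$
\int(1-2f)\kappa\,d\mu=2\pi(\delta+\mathcal D).
$$
As $\int(1-2f)^2d\mu=2\pi/3$, the claim is the orthogonal decomposition of $\kappa$ along $1-2f$.
\end{proof}

\subsection{Minimizing sequences}

\begin{proposition}\label{min}
If $\delta\ge0$, then $\inf_\M\Ca=\inf_{\M\cap X_2}\Ca=6\pi\delta^2$. For every minimizing sequence $g_k$ there are affine maps $\Phi_k$ with $\Phi_k^*g_k\to g_*$, and the distance functions converge uniformly.
\end{proposition}

\begin{proof}
{\em Step 1: the lower bound.} The function $h=(1+|z|^2)^{-1}$ is smooth on the sphere, so $\Delta h$ is bounded and $h\in X_1$. The sets $\{z\ne0\,|\,\nabla\phi+\varepsilon\nabla h=0\}$ are pairwise disjoint. Hence $\phi+\varepsilon h$ satisfies \eqref{nondeg} for all but countably many $\varepsilon$. As $\varepsilon\to0$, this perturbation, followed by normalization of the area, changes $u$ by $o(1)$ in $L^\infty$ and $Ke^u$ by $o(1)$ in $L^2$. So Lemma \ref{ident} gives $\Ca\ge6\pi\delta^2$ on all of $\M$, and we may assume \eqref{nondeg} when studying minimizing sequences.

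{\em Step 2: the upper bound.} The Calabi energy of $g_*$ is $6\pi\delta^2$. Apply Lemma \ref{basic} (iii) on the sphere with marked points $0,\infty$ and angles $2\pi\alpha,2\pi\beta_1$. Approximate the Laplacian of the conformal factor of $g_*$ in $L^2$ by functions in $C_c^\infty(\mathbb C\setminus\{0\})$ of mean zero. This gives metrics $\tilde g$ with the same angles, flat near $0$ and $\infty$, whose area and $\int K^2d\mu$ are as close as we like to those of $g_*$. The metric
$$
\tilde g_\varepsilon=\prod_{j\ge2}|1-\varepsilon p_j/z|^{2\beta_j-2}\,\tilde g
$$
has angles $2\pi\beta_j$ at the points $\varepsilon p_j$, $j\ge2$, and angle $2\pi\beta_1$ at $\infty$. The logarithm of the product is harmonic away from its poles and tends to zero uniformly on the support of the curvature of $\tilde g$. So $\int K^2d\mu$ converges to its value for $\tilde g$ as $\varepsilon\to0$. The areas converge too, because by H\"older's inequality and $\alpha>0$ there is a $q>1$ such that
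\begin{equation}\label{holder}
\prod_{j\ge2}|z-z_j|^{2\beta_j-2}\quad\text{is bounded in }L^q(|z|<1),\text{ uniformly in the }z_j .
\end{equation}
Pull $\tilde g_\varepsilon$ back by $z\mapsto\varepsilon z$ and normalize the area. The resulting $u$ is bounded and $\Delta u\in C_c^\infty(\Sigma^\circ)$, so $u\in\M\cap X_2$.

\smallskip
Now let $g_k$ be a minimizing sequence satisfying \eqref{nondeg}. We have to show that the infimum over $\Phi$ of the left side of \eqref{conv} tends to zero, so we may pass to subsequences freely.

{\em Step 3: the distribution of $\phi_k$.} By Lemma \ref{ident},
\begin{equation}\label{small}
\mathcal D_k\to0,\qquad\int\big(\kappa_k-3\delta(1-2f_k)\big)^2d\mu_k\to0 .
\end{equation}
By \eqref{yeq}, uniformly in $\tau\in(0,1)$,
$$
m_k\to m_*:=1-\alpha+\chi\tau+3\delta\tau(1-\tau)=1-\tfrac12\Theta',\qquad y_k\to\Theta .
$$
Dilate so that $V_k=1$ at $\tau=1/2$. We have $d\log V_k=2\,d\tau/y_k$ and $e^{2s}=y_k/V_k$. Comparing with \eqref{football}, we see that $V_k(\tau)$ and $s_k(\tau)$ converge locally uniformly on $(0,1)$ to the corresponding functions for $g_*=e^{2\phi_*}|dz|^2$. The function $\phi_*$ is radial and $d\phi_*/d\log|z|=-m_*<0$. Therefore $\tau_k$, $V_k$ and $m_k$, as functions of $s$, converge locally uniformly on $s<s_*:=\sup\phi_*$ to those of $g_*$.

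{\em Step 4: convergence of $\phi_k$.} By \eqref{defect} and \eqref{small} we may assume that $P_k(s)^2-4\pi|\Omega_{k,s}|\to0$ for almost every $s$. The quantitative isoperimetric inequality \cite{FMP} states that for a planar set $\Omega$ of perimeter $P$ there is a disc $B$ of the same area with $|\Omega\triangle B|^2\le C|\Omega|(P^2-4\pi|\Omega|)$. Hence, for almost every $s<s_*$, there are discs with $|\Omega_{k,s}\triangle B_{k,s}|\to0$. Fix one such level $s_0$ and translate so that $B_{k,s_0}$ is centered at the origin. The sets $\Omega_{k,s}$ are nested, so for almost every $s<s_0$ the disc $B_{k,s}$ meets $B_{k,s_0}$ when $k$ is large. Thus for every $s$ there is an $R$ with $|\Omega_{k,s}\cap\{|z|>R\}|\to0$.

Let $s<s'<s_*$. By \eqref{trunc}, $\|\nabla\phi_k^{s,s'}\|\to\|\nabla\phi_*^{s,s'}\|$. So a subsequence of $\phi_k^{s,s'}$ converges in $L^2(\mathbb C)$ to a compactly supported function, which is equimeasurable with $\phi_*^{s,s'}$ and has no larger Dirichlet integral. Equality then holds in the P\'olya-Szeg\H o inequality. By the theorem of Brothers and Ziemer \cite{BZ}, such a function is a translate of its symmetric rearrangement, provided that the gradient of the rearrangement is non-zero almost everywhere strictly between its extreme values. This is the case here. Let $s\to-\infty$ and $s'\to s_*$ along a diagonal sequence. The translation is the same for all these truncations, since each determines the previous ones. After one more translation, $\phi_k\to\phi_*$ almost everywhere.

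All areas equal $2\pi$, so Scheff\'e's lemma gives $\rho_k\to\rho_*$ in $L^1(g_S)$. By Step 3, $f_k$ converges almost everywhere to the coordinate $\tau$ of \eqref{football}. With \eqref{small} we obtain
\begin{equation}\label{Kconv}
K_k\sqrt{\rho_k}\to K_*\sqrt{\rho_*}\ \text{ in }L^2(g_S),\qquad K_k\rho_k\to K_*\rho_*\ \text{ in }L^1(g_S).
\end{equation}

{\em Step 5: the cone points and uniform convergence.} Both $v_k$ and $v_*$ satisfy $-\Delta_{g_S}v=K\rho-\chi/2$ on the whole sphere. Let $c_k$ be the $g_S$-mean of $v_k-v_*$. By \eqref{Kconv}, $v_k-v_*-c_k\to0$ in $L^1$. We may assume that this holds almost everywhere and that $z_{j,k}\to z_j'$ on the sphere. Since $\rho_k\to\rho_*$ almost everywhere, $c_k$ converges to some $c\in\mathbb R$, and
$$
e^{2c}\prod_{j\ge2}d(\cdot,z_j')^{2\beta_j-2}=d(\cdot,0)^{2\alpha-2}.
$$
All exponents on the left are negative. Hence $z_j'=0$ for $j\ge2$, and $c=0$.

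The Brezis-Merle inequality \cite{BM} states that $\int\exp(|h|/\|\Delta_{g_S}h\|_{L^1})\le C$ for $h$ of mean zero on the sphere. So $e^{|v_k-v_*|}$ is bounded in every $L^q(g_S)$, $q<\infty$. By \eqref{holder} and $\beta_1>0$, $\rho_k$ is bounded in some $L^{q_1}$ with $q_1>1$. Then $K_k\rho_k=(K_k\sqrt{\rho_k})\sqrt{\rho_k}$ is bounded in some $L^{q_2}$ with $q_2>1$. Thus $v_k$ is bounded in $W^{2,q_2}(g_S)$ and converges uniformly to $v_*$. This proves \eqref{conv}.

Finally, $\rho_k/\rho_*\to1$ uniformly on $|z|\ge\varepsilon$. By H\"older's inequality, each segment in $|z|\le\varepsilon$ has length at most $C\varepsilon^\alpha$ for $\Phi_k^*g_k$ and for $g_*$. Hence the distance functions converge uniformly.
\end{proof}

\subsubsection*{Proof of Theorem \ref{T2}.}
Monotonicity is part of Proposition \ref{limit}. If $\delta\ge0$, Propositions \ref{limit} and \ref{min} give \eqref{inf}. So $g(t_k)$ is a minimizing sequence whenever $t_k\to\infty$, and (ii) follows. If $\delta<0$, then (a) holds by Theorem \ref{T1}, which again gives \eqref{inf}.

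It remains to complete (i). Modulo constants, the kernel of \eqref{hess} consists of the solutions of $-\Delta_gh=2\chi h$ with mean zero. By Lemma \ref{basic} (iii) these lie in $X_1$, and they satisfy $Q(h)=0$. By Lemma \ref{boch}, a non-zero such $h$ yields a non-zero holomorphic vector field vanishing at all $p_j$. Then $\Sigma$ is a sphere and $N\le2$, so $\delta\ge0$. For $\delta<0$ the kernel therefore consists of the constants, $\vartheta=1/2$, and Lemma \ref{trap} with $u_*=u_\infty$ gives the rate.

Let $\delta=0$ and $N=2$, and place $p_2$ at $0$. Then $g_*=e^{2u_*}g_0$ has constant curvature and $u_*\in\M$. For $\lambda\in\mathbb C\setminus\{0\}$ let $u^\lambda$ be the conformal factor of the pull-back of $g$ by $z\mapsto\lambda z$. It differs from $u(\lambda\,\cdot)$ by a fixed bounded function that is smooth on $\Sigma^\circ$ and harmonic near the tips. By Lemma \ref{basic} (iv), the map $u\mapsto u^\lambda$ preserves $X_0$, $X_1$ and $X_2$, and it takes solutions to solutions.

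A field $cz\partial_z$ can be a $g_*$-gradient only for real $c$, so the kernel of \eqref{hess} has dimension at most two. The critical points $u_*^\lambda+c$, $\lambda>0$, $c\in\mathbb R$, form a smooth surface. Hence $\vartheta=1/2$ at $u_*$.

The difference $E(u^\lambda)-E(u)$ has zero first variation in $u$. It vanishes at $u_*$, since $u_*^\lambda=u_*^{|\lambda|}$ and $G$ is constant on the above surface. So $E(u^\lambda)=E(u)$ for all $u$. In (ii) we have $z_2(t)\to0$, and after composing $\Phi_t$ with the translation by $z_2(t)$ we may take $\Phi_t(z)=\lambda(t)z$. Then $u(t)^{\lambda(t)}\to u_*$ uniformly, and in $X_1$ by Lemma \ref{ell}. In particular $E(t)$ decreases to $E(u_*)$. For large $t_0$, Lemma \ref{trap} applies to the solution $u^{\lambda(t_0)}$. It converges exponentially, and hence so does $u$.\hfill$\square$

\end{document}
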